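\documentclass{article}
\usepackage{fullpage}
\usepackage{mathtools, amssymb, amsthm}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{rrule}{Reduction Rule}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\OPT}{OPT}
\newcommand{\smwc}{\textup{\textsc{$s$-multiway cut}}\xspace}
\newcommand{\dtmwc}{\textup{\textsc{deletable terminal multiway cut}}\xspace}
\newcommand{\oct}{\textup{\textsc{odd cycle transversal}}\xspace}
\newcommand{\vc}{\textup{\textsc{vertex cover}}\xspace}
\newcommand{\param}[2]{#1{}\textup{[#2]}}

\title{Boundaried Kernelization via Hall's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A boundaried kernelization shrinks one part of a graph without knowing the rest. Antipov and Kratsch [IPEC 2025] gave randomized polynomial boundaried kernelizations for \smwc, \dtmwc, \oct, and \param{\vc}{oct}. Their proof starts from representative sets in gammoids and two cut-covering theorems, and then analyzes, for each problem, how a solution interacts with the boundary.

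We give a short proof that uses only Hall's theorem, the Schwartz--Zippel lemma, and elementary linear algebra. One exchange lemma handles three of the problems, and a variant of its proof handles the fourth. We recover all four size bounds. For \dtmwc the bound improves from $\Oh(k^6)$ to $\Oh(k^3)$ vertices, where $k$ is the size of the boundary plus the size of a given local solution.
\end{abstract}

\section{Introduction}

A polynomial kernelization reduces an instance of a hard problem to a size polynomial in some parameter. Usually the parameter describes the whole instance, so the guarantee says little when only one part is well structured. For this situation Antipov and Kratsch~\cite{AK-WG} introduced \emph{boundaried kernelization}, which goes back to protrusion replacement~\cite{Meta}. The algorithm sees a graph $G$ that will be glued, along a boundary $B$, to an unknown graph $H$. It must replace $G$ by a small graph so that the optimum changes by the same known amount for every $H$.

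In a second paper~\cite{AK}, they showed that four of the matroid-based kernelizations of Kratsch and Wahlstr\"om~\cite{KW} have boundaried versions. That proof, the only one we know of, has two layers. The first is imported and consists of representations of gammoids, the representative sets lemma, and the covering theorems for directed cuts and for multiway cuts. The second translates the behavior of solutions on the boundary into cuts or path packings, separately for each problem.

\subparagraph{Our work.}
We replace both layers by a direct argument and reprove the main theorem of~\cite{AK}.

\begin{theorem}\label{thm:main}
Let $k$ be the boundary size plus the parameter. There are randomized polynomial boundaried kernelizations with
\begin{enumerate}
\item $\Oh(k^{s+1})$ vertices for \param{\smwc}{local solution}, for every fixed $s$, provided that the glued instance declares no new terminals on the boundary;
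\item $\Oh(k^3)$ vertices for \dtmwc, parameterized by a local solution or by the number $|T_G|$ of local terminals;
\item $\Oh(k^6)$ vertices for \param{\oct}{local solution};
\item $\Oh(k^3)$ vertices for \param{\vc}{oct}.
\end{enumerate}
\end{theorem}

The proviso in the first item is also assumed in~\cite{AK}, where it is shown that it cannot be dropped. The bounds are those of~\cite{AK}, except that the second was $\Oh(k^6)$ for the local solution parameter.

The idea is as follows. Suppose that an inner vertex $v$ of $G$ lies in every optimum solution of some glued instance, and fix such a solution $X$. The remaining vertices fall into classes, such as the two color classes for \oct. No class can be extended over $v$ without making the solution worse. This is Hall's condition with a surplus of one, and it lets us solve a random linear system for a vector that vanishes on the class but not at $v$. The coordinatewise product of these vectors is nonzero at $v$ and supported in $X$, so it is sparse. It also lies in a space of dimension $k^{\Oh(1)}$ that is computed from $G$ alone. Sparse vectors in such a space can use only $k^{\Oh(1)}$ coordinates altogether, and any one other vertex can be made undeletable.

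We always exchange vertices in an optimum solution of the glued instance itself, so we never cut a solution at the boundary and reassemble it. We also need no closest cuts, no submodularity, and no translation of odd cycle transversals or vertex covers into cuts. No result of~\cite{AK-WG,AK,KW} is used.

\subparagraph{Related work.}
The strategy of finding an irrelevant vertex by a dimension bound is due to Kratsch and Wahlstr\"om~\cite{KW}, building on Lov\'asz~\cite{Lovasz} and Marx~\cite{Marx}, and our algebra is a stripped-down form of theirs. The null spaces below represent gammoids, by the duality of Ingleton and Piff~\cite{IP}, and our additional matrices play the role of sink-only copies. Wahlstr\"om~\cite{Wahlstrom} recasts representative sets in terms of low-degree polynomials. Koana and Kumabe~\cite{KK} present them through tensor products, which correspond to our coordinatewise products, and derandomize cut covering with further tools. Our contribution is the formulation as an exchange lemma for bipartite graphs (Lemma~\ref{lem:exchange}), its direct proof, and the resulting treatment of the four problems. Other borrowed steps are credited where they occur.

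\subparagraph{Organization.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:tools} proves the tools. Sections~\ref{sec:smwc} to~\ref{sec:vc} prove the four items of Theorem~\ref{thm:main} in order, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\subparagraph{Graphs and graph problems.}
Input and output graphs are undirected and simple. We write $N(U)$ and $N[U]$ for the open and closed neighborhood of $U$, and $[s]=\{1,\dots,s\}$. A \emph{multiway cut} of $(G,T)$ is a vertex set $X$ such that no component of $G-X$ contains two vertices of the terminal set $T$. The solutions of \dtmwc are the multiway cuts. For \smwc we require in addition that $X\cap T=\emptyset$ and $|T|\le s$. The solutions of \oct and \vc are the sets $X$ for which $G-X$ is bipartite and edgeless, respectively. The minimum size of a solution is $\OPT$, which is $\infty$ if there is none.

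\subparagraph{Boundaried graphs and boundaried kernelization.}
A \emph{boundaried graph} $G_B$ is a graph $G$ with a set $B\subseteq V(G)$. If $V(G)\cap V(H)=B$, then $G_B\oplus H_B$ is the union of $G$ and $H$. For the cut problems, the two graphs carry terminal sets $T_G$ and $T_H$, and their union carries $T_G\cup T_H$. We call $G_B$ and $G'_B$ \emph{gluing equivalent} with \emph{offset} $\Delta$ if
\[
\OPT(G_B\oplus H_B)=\OPT(G'_B\oplus H_B)+\Delta\qquad\text{for every }H_B.
\]

The input consists of $G_B$ and a set $S\subseteq V(G)$. For the parameter ``local solution'', $S$ is a solution for $G$, and for ``oct'' it is an odd cycle transversal of $G$. Put $k=|B|+|S|$. A \emph{polynomial boundaried kernelization} computes in polynomial time a gluing equivalent $G'_B$ of size $k^{\Oh(1)}$, together with the offset. A \emph{randomized} one may err with probability $\Oh(2^{-n})$, where $n$ is the input length.

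Throughout, $Q=G_B\oplus H_B$ and $T=T_G\cup T_H$ denote an arbitrary glued instance. Each algorithm keeps a set $K\supseteq B\cup S$ and shrinks $V(G)\setminus K$. Vertices of the latter set have the same neighbors in $G$ and in $Q$.

To \emph{bypass} a non-terminal $v\in V(G)\setminus K$, delete it and make $N(v)$ a clique. The multiway cuts of the new glued instance are exactly those of $(Q,T)$ that avoid $v$. In the same way, a local multiway cut $S$ remains one.

\subparagraph{Matchings and polynomials.}
We describe a bipartite graph by a map $\Gamma\colon F\to 2^R$ and put $\Gamma(Y)=\bigcup_{u\in Y}\Gamma(u)$. To \emph{match} $Y$ \emph{into} $J\subseteq R$ is to choose distinct representatives from the sets $\Gamma(u)\cap J$, $u\in Y$. We say \emph{onto} if all of $J$ is used.

\begin{lemma}[Hall~\cite{Hall}]\label{lem:hall}
The set $F$ can be matched into $R$ if and only if $|\Gamma(Y)|\ge|Y|$ for all $Y\subseteq F$. If it cannot, then we can find in polynomial time $Y\subseteq F$ and $u_0\in Y$ such that $Y\setminus\{u_0\}$ can be matched onto $\Gamma(Y)$.
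\end{lemma}

For the second part, take $u_0$ missed by a maximum matching, and let $Y$ consist of the elements of $F$ reachable from $u_0$ by alternating paths.

The Schwartz--Zippel lemma~\cite{Schwartz,Zippel} states that a nonzero polynomial over $\Q$ of degree at most $p$ vanishes with probability at most $p/q$ when its variables are drawn independently and uniformly from $[q]$.

\section{Linear algebra tools for kernelization}\label{sec:tools}

We use Edmonds matrices~\cite{Edmonds} with random entries. Given $\Gamma\colon F\to2^R$, call two or three matrices in $\Q^{F\times R}$ \emph{generic for $\Gamma$} if row $u$ of each has support $\Gamma(u)$ and, after stacking the matrices, every square submatrix whose rows can be matched onto its columns is nonsingular. This has the following consequence.
\begin{itemize}
\item[$(*)$] If some rows of the stack can be matched into $J\subseteq R$, then there is a vector supported in $J$ whose products with these rows take any prescribed values.
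\end{itemize}

Generic matrices are easy to sample. If the stack has $p$ rows and $p'$ columns, draw its nonzero entries independently and uniformly from $[p\,2^{p+p'}4^n]$. There are at most $2^{p+p'}$ relevant determinants. Each is a nonzero polynomial of degree at most $p$ in the entries, since different matchings give different monomials. By Schwartz--Zippel, we fail with probability at most $4^{-n}$.

Each of our algorithms samples $\Oh(n)$ stacks and uses no other randomness, so its error probability is $\Oh(2^{-n})$. From now on we assume that all samples are generic. (An algorithm that meets a null space of the wrong dimension returns the edgeless graph on $B$.) The remaining computations are Gaussian elimination and bipartite matching, and ``find'' always means in polynomial time.

The first lemma removes disjoint bases, in the manner of sparse connectivity certificates~\cite{NI}.

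\begin{lemma}\label{lem:sparse}
Given an integer $r\ge0$ and at most $d$ vectors in $\Q^F$, where $|F|>rd$, we can find $v\in F$ such that every vector $f$ in their span with $f(v)\ne0$ has more than $r$ nonzero coordinates.
\end{lemma}
\begin{proof}
Write the vectors as the rows of a matrix. Remove a maximal linearly independent set of the remaining columns, $r$ times in succession. At most $rd$ columns are removed, so some column $v$ remains, and it lies in the span of each removed set. Hence if $f(v)\ne0$, then $f$ is also nonzero somewhere in each of these $r$ disjoint sets.
\end{proof}

The next lemma is the core of the proof. In its applications, $U_1,\dots,U_s$ are the classes left by a solution, and the conclusion says that one class can take over $v$ while gaining at least as much as it displaces.

\begin{lemma}[Exchange lemma]\label{lem:exchange}
Let $s\ge1$ be a constant and let $r,m\ge0$ be integers. For $i\in[s]$, let $\Gamma_i\colon F\to2^{R_i}$ be such that $F$ can be matched into $R_i$ and $|R_i|\le|F|+m$. If $|F|>rm^s$, then we can find $v\in F$ with the following property. Whenever $U_1,\dots,U_s\subseteq F\setminus\{v\}$ together cover all but at most $r$ elements of $F$, there are $i\in[s]$ and $Y\subseteq F\setminus U_i$ with $v\in Y$ and
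\begin{equation}\label{eq:exchange}
|\Gamma_i(Y)\setminus\Gamma_i(U_i)|\le|Y|.
\end{equation}
\end{lemma}
\begin{proof}
Take $A_i,A'_i$ generic for $\Gamma_i$. Since $A_i$ has rank $|F|$, the space $\mathcal{V}_i=\{A'_ix\mid A_ix=0\}\subseteq\Q^F$ has dimension at most $m$. All coordinatewise products $f_1\cdots f_s$ with $f_i\in\mathcal{V}_i$ lie in the span of the at most $m^s$ products of basis vectors. Apply Lemma~\ref{lem:sparse} to the latter to obtain $v$.

Suppose that the property fails for $U_1,\dots,U_s$, and fix $i$. Let $Y_0\subseteq F\setminus U_i$ be a maximal set satisfying~\eqref{eq:exchange}, possibly empty, and put $W=U_i\cup Y_0$. By assumption $v\notin W$. By maximality,
\[
|\Gamma_i(Y)\setminus\Gamma_i(W)|\ge|Y|+1\qquad\text{for every nonempty }Y\subseteq F\setminus W.
\]
So by Hall's theorem, the rows $F\setminus W$ of $A_i$ together with row $v$ of $A'_i$ can be matched into $R_i\setminus\Gamma_i(W)$. By $(*)$, there is a vector $x$ vanishing on $\Gamma_i(W)$ such that $A_ix$ vanishes on $F\setminus W$ and $(A'_ix)(v)=1$. The rows $W$ of both matrices are supported in $\Gamma_i(W)$, so $A_ix$ and $A'_ix$ vanish on $W$. Thus $f_i=A'_ix$ lies in $\mathcal{V}_i$, vanishes on $U_i$, and has $f_i(v)=1$.

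The product $f_1\cdots f_s$ is nonzero at $v$ and has at most $r$ nonzero coordinates, contrary to the choice of $v$.
\end{proof}

The following special case serves both \oct and \vc. We allow loops here; a vertex with a loop belongs to no independent set.

\begin{lemma}\label{lem:indep}
Let $B\subseteq K\subseteq V(G)$, and let $G-K$ be bipartite with a perfect matching $M$. If $|M|>|K|^3$, then we can find $e\in M$ such that, for every $H_B$, some maximum independent set of $G_B\oplus H_B$ contains an endpoint of $e$.
\end{lemma}
\begin{proof}
Let $L_1,L_2$ be the sides of $G-K$. Let $\Gamma_i$ map each edge of $M$ to the neighborhood of its endpoint in $L_i$, a subset of $R_i=L_{3-i}\cup K$. The other endpoints match $M$ into $R_i$. So Lemma~\ref{lem:exchange}, with $F=M$, $s=2$, and $r=m=|K|$, yields an edge $e$.

Let $I$ be a maximum independent set of $Q$ that misses $e$, and let $U_i$ consist of the edges of $M$ whose endpoint in $L_i$ lies in $I$. As $(I\setminus V(G))\cup L_1$ is independent, we have $|I\cap V(G)|\ge|M|$. Hence $U_1\cup U_2$ covers all but at most $|K|$ edges of $M$. Take $i$ and $Y\ni e$ from Lemma~\ref{lem:exchange}, and let $P$ be the set of endpoints of $Y$ in $L_i$, which is disjoint from $I$. Since $I$ is independent, $I\cap N(P)\subseteq\Gamma_i(Y)\setminus\Gamma_i(U_i)$, so $|I\cap N(P)|\le|P|$. Therefore $(I\setminus N(P))\cup P$ is a maximum independent set, and it meets $e$.
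\end{proof}

\section{$s$-Multiway Cut[local solution]}\label{sec:smwc}

Antipov and Kratsch first lower the degrees of the terminals by means of closest cuts and then apply the multiway cut-covering theorem. We apply Lemma~\ref{lem:exchange} directly, and protect the terminals by the usual device of counting each of them $k+1$ times.

\begin{theorem}\label{thm:smwc}
If gluing is restricted to instances with $T_H\cap B\subseteq T_G$, then \param{\smwc}{local solution} has a randomized boundaried kernelization with $\Oh(k^{s+1})$ vertices.
\end{theorem}

Let $K=B\cup S\cup T_G$ and $F=V(G)\setminus K$. Let $R$ consist of $V(G)$ and $k$ additional copies of each terminal in $T_G$. For $u\in F$, let $\Gamma(u)$ consist of $N[u]$ and all copies of the terminals in it. The identity matches $F$ into $R$, and $m=|R|-|F|$ is at most $k+s(k+1)$.

\begin{rrule}\label{rr:smwc}
If $|F|>km^s$, bypass the vertex $v$ given by Lemma~\ref{lem:exchange} for $\Gamma_1=\dots=\Gamma_s=\Gamma$ and $r=k$.
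\end{rrule}

\begin{lemma}
Reduction Rule~\ref{rr:smwc} leaves $\OPT(Q,T)$ unchanged.
\end{lemma}
\begin{proof}
It suffices to turn an optimum solution $X$ with $v\in X$ into one that avoids $v$.

First we claim that $(X\setminus F)\cup(K\setminus T)$ is a solution. Otherwise, take a shortest path between two terminals that avoids this set. It has no inner vertex in $K$, so it lies in $G$ or in $H$. In the first case its ends are in $T\cap V(G)=T_G$, and it meets $S\subseteq K\setminus T$. In the second case it meets $X\setminus F$. This proves the claim, and optimality of $X$ gives $|X\cap F|\le|K\setminus T|\le k$.

Partition $V(Q)\setminus X$ into possibly empty classes $V_1,\dots,V_s$, with no edges between classes and at most one terminal in each. Lemma~\ref{lem:exchange}, applied to the sets $U_j=V_j\cap F$, gives $i$ and $Y\ni v$. Let
\[
W=N[Y]\setminus(X\cup V_i).
\]
As $N[U_i]\subseteq X\cup V_i$, the set $W$ and all copies of its terminals lie in $\Gamma(Y)\setminus\Gamma(U_i)$, which has at most $|Y|$ elements. In particular $|W|\le|Y|$. Moreover, $W$ contains $Y\setminus X$, which consists of at least $|Y|-k$ non-terminals. This leaves no room for a terminal and its $k$ copies, so $W\cap T=\emptyset$.

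Remove $W$ from the other classes and then add $Y$ to $V_i$. There are still no edges between classes, every terminal stays in its class, and the total size of the classes has not decreased. The vertices outside the new classes form an optimum solution that avoids $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smwc}]
Apply Reduction Rule~\ref{rr:smwc} as long as possible. At most $|K|+km^s=\Oh(k^{s+1})$ vertices remain, and the offset is zero.
\end{proof}

\section{Deletable Terminal Multiway Cut[local solution]}\label{sec:dtmwc}

Here the number of classes is unbounded, so we cannot spend one factor on each. Instead, a single $2\times2$ determinant will vanish on all of them. The parameter $|T_G|$ is the special case $S=T_G$ of the following theorem.

\begin{theorem}\label{thm:dtmwc}
\param{\dtmwc}{local solution} has a randomized boundaried kernelization with $\Oh(k^3)$ vertices.
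\end{theorem}

In~\cite{AK}, three rules reduce the number of terminals to $\Oh(k^2)$. We reach $3k$ with one expansion argument in the style of Thomass\'e~\cite{Thomasse}. For $t\in T_0=T_G\setminus(B\cup S)$, let $C_t$ be the vertex set of its component in $G-(B\cup S)$. Then $t$ is the only vertex of $T$ in $C_t$. Put $\Gamma(t)=N(C_t)\times[2]$, a subset of $(B\cup S)\times[2]$.

\begin{rrule}\label{rr:terminals}
If $|T_0|>2k$, take $Y\subseteq T_0$ and $t_0\in Y$ from Lemma~\ref{lem:hall}, and make $t_0$ a non-terminal.
\end{rrule}

\begin{lemma}
Reduction Rule~\ref{rr:terminals} leaves $\OPT(Q,T)$ unchanged.
\end{lemma}
\begin{proof}
The optimum cannot increase. Conversely, let $X$ be a multiway cut of $(Q,T\setminus\{t_0\})$, and put $C=\bigcup_{t\in Y}C_t$. For each $z\in N(C)$, two terminals $t,t'\in Y\setminus\{t_0\}$ are matched to $(z,1)$ and $(z,2)$, and $X$ must meet the connected set $C_t\cup\{z\}\cup C_{t'}$. These sets are disjoint for different $z$, so $(X\setminus C)\cup N(C)$ is no larger than $X$. It isolates every $C_t$ with $t\in Y$ and is therefore a multiway cut of $(Q,T)$.
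\end{proof}

Once this rule no longer applies, let $K=B\cup S\cup T_G$, $F=V(G)\setminus K$, and $m=|K|\le3k$. Take $A,A',A''\in\Q^{F\times V(G)}$ generic for the map $u\mapsto N[u]$. For every $U\subseteq F$, the submatrix $A[U,U]$ has a nonzero diagonal and is thus nonsingular. In particular $\dim\ker A=m$. For $x,y\in\ker A$ and $u\in F$, put
\[
Dx(u)=\bigl((A'x)(u),(A''x)(u)\bigr)\in\Q^2,\qquad f_{x,y}(u)=\det\bigl(Dx(u),Dy(u)\bigr).
\]
By bilinearity, every $f_{x,y}$ lies in the span of the $m^2$ vectors obtained by taking $x,y$ from a basis of $\ker A$.

\begin{rrule}\label{rr:dtmwc}
If $|F|>m^3$, bypass the vertex $v$ given by Lemma~\ref{lem:sparse} for these vectors and $r=m$.
\end{rrule}

The path packing in the next proof is that of Kratsch and Wahlstr\"om~\cite{KW}, cut off at the boundary much as in~\cite{AK}.

\begin{lemma}
Reduction Rule~\ref{rr:dtmwc} leaves $\OPT(Q,T)$ unchanged.
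\end{lemma}
\begin{proof}
Choose an optimum solution $X$ for which $X_F=X\cap F$ is smallest, and suppose for a contradiction that $v\in X$. Say that $u\in X_F$ \emph{sees} a terminal $t\notin X$ if $u$ has a neighbor in the component of $Q-X$ containing $t$. Let $Y\subseteq X_F$ be nonempty. A path between two terminals in $Q-(X\setminus Y)$ meets $Y$, so both its ends are seen from $Y$. Hence $Y$ sees at least $|Y|+2$ terminals. Otherwise we could replace $Y$ by at most $|Y|$ of them, sparing at most one, and this would decrease $|X_F|$ because $T\cap F=\emptyset$.

By Hall's theorem we can assign to each vertex of $X_F$ a terminal it sees, and to $v$ two further ones, all distinct. Join each vertex to each of its terminals by a path through that terminal's component, and stop the path at its first vertex outside $F$. The last vertices of these paths form a set $E\subseteq K$, with at most one vertex in each component of $Q-X$. In particular $|X_F|\le m$.

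Match row $v$ of $A$, $A'$, and $A''$ to the three successors of $v$. Match every other row $u$ of $A$ to the successor of $u$ if $u$ is on a path, and to $u$ itself otherwise. This is a matching into $J=(F\setminus X)\cup E$. By $(*)$, there are $x,y\in\ker A$ supported in $J$ with $Dx(v)=(1,0)$ and $Dy(v)=(0,1)$. Thus $f_{x,y}(v)=1$.

Now let $U$ be the vertex set of a component of $G[F\setminus X]$. The set $N(U)\cap J=N(U)\cap E$ has at most one element, so some $z=\alpha x+\beta y$ with $(\alpha,\beta)\ne(0,0)$ vanishes on $N(U)$. The rows $U$ of $Az=0$ then read $A[U,U]\,z|_U=0$, so $z$ vanishes on $N[U]$. For $u\in U$ we get $\alpha Dx(u)+\beta Dy(u)=Dz(u)=0$, and hence $f_{x,y}(u)=0$. So $f_{x,y}$ is supported in $X_F$, contrary to the choice of $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dtmwc}]
Exhaust Reduction Rule~\ref{rr:terminals} and then Reduction Rule~\ref{rr:dtmwc}, sampling new matrices each time. Both keep $S$ a local solution. At most $m+m^3=\Oh(k^3)$ vertices remain, and the offset is zero.
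\end{proof}

\section{Odd Cycle Transversal[local solution]}\label{sec:oct}

The proof in~\cite{AK} expresses transversals of the glued graph through minimum cuts. We use Lemma~\ref{lem:indep} and the standard encoding of partial $2$-colorings as independent sets in a doubled graph (see, e.g.,~\cite{LNRRS}).

\begin{theorem}\label{thm:oct}
\param{\oct}{local solution} has a randomized boundaried kernelization with $\Oh(k^6)$ vertices.
\end{theorem}

As in~\cite{KW}, we temporarily let edges carry a parity in $\Z_2$, and we allow loops and parallel edges. A \emph{coloring} of a vertex set $W$ is a map $c\colon W\to\Z_2$ such that every edge $uw$ inside $W$ has parity $c(u)+c(w)$. A solution is a set whose complement has a coloring. Initially all edges are odd, which is the original problem. We always discard even loops and repeated edges of equal parity. Let $K=B\cup S$ and $F=V(G)\setminus K$. Then $F$ has a coloring, and in particular no loops.

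To \emph{bypass} $v\in F$ in this setting, delete it and, for any two edges $vu$ and $vw$ of parities $p$ and $q$, add an edge $uw$ of parity $p+q$. If $u$ is colored, the edge $vu$ demands that $v$ get the color $c(u)+p$, and the new edges say precisely that all such demands agree. So the solutions after bypassing are again the old solutions that avoid $v$, and the rest of $F$ still has a coloring.

Let $\widehat G$ be the graph on $V(G)\times\Z_2$ that joins $(u,0)$ to $(u,1)$ for every $u$, and $(u,a)$ to $(w,b)$ whenever $G$ has an edge $uw$ whose parity is not $a+b$. Its independent sets are exactly the sets $\{(u,c(u))\mid u\in W\}$, where $c$ is a coloring of some $W$. If $c$ colors $F$, then so does $c+1$, and the two corresponding independent sets partition $F\times\Z_2$. Thus $\widehat G-(K\times\Z_2)$ is bipartite, and the pairs $\{u\}\times\Z_2$ with $u\in F$ form a perfect matching of it.

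\begin{rrule}\label{rr:oct}
If $|F|>(2k)^3$, apply Lemma~\ref{lem:indep} to $\widehat G$, the sets $B\times\Z_2\subseteq K\times\Z_2$, and this matching. If it returns $\{v\}\times\Z_2$, bypass $v$.
\end{rrule}

\begin{lemma}
Reduction Rule~\ref{rr:oct} leaves $\OPT(Q)$ unchanged.
\end{lemma}
\begin{proof}
The graph $\widehat Q$ arises by gluing $\widehat G$ and $\widehat H$ along $B\times\Z_2$. So one of its maximum independent sets meets $\{v\}\times\Z_2$, which means that some optimum solution for $Q$ avoids $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oct}]
Exhausting Reduction Rule~\ref{rr:oct} leaves $\Oh(k^3)$ vertices and hence $\Oh(k^6)$ edges. Subdivide every even edge once and every odd loop twice, and forget the parities. This gives a simple graph with $\Oh(k^6)$ vertices. After any gluing, a set of old vertices is a solution now if and only if it was one before. New vertices are not needed in a solution, because every cycle through one passes through the endpoints of the subdivided edge. So the offset is zero.
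\end{proof}

\section{Vertex Cover[oct]}\label{sec:vc}

Like Antipov and Kratsch, we follow Jansen and Bodlaender~\cite{JB} and first arrange that the bipartite part has a perfect matching. After that, Lemma~\ref{lem:indep} applies to $G$ itself.

\begin{theorem}\label{thm:vc}
\param{\vc}{oct} has a randomized boundaried kernelization with $\Oh(k^3)$ vertices.
\end{theorem}

Let $L_1,L_2$ be the sides of $G-(B\cup S)$. The first rule is a crown reduction~\cite{CFJ}.

\begin{rrule}\label{rr:crown}
If the vertices of some $L_i$ cannot be matched to distinct neighbors in $G$, take $Y\subseteq L_i$ and $u_0\in Y$ from Lemma~\ref{lem:hall}, and delete $u_0$.
\end{rrule}

\begin{lemma}
Reduction Rule~\ref{rr:crown} leaves $\OPT(Q)$ unchanged.
\end{lemma}
\begin{proof}
The optimum cannot increase. Conversely, $Y\setminus\{u_0\}$ is matched onto $N(Y)$, so a vertex cover $X$ of $Q-u_0$ has at least $|N(Y)|$ vertices in $N[Y]$. As $Y$ is independent, $(X\setminus Y)\cup N(Y)$ is a vertex cover of $Q$ of size at most $|X|$.
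\end{proof}

Once this rule no longer applies, $G-(B\cup S)$ has a matching with at least $|L_i|-k$ edges for each $i$. A maximum matching $M$ of this graph therefore misses at most $2k$ of its vertices. Let $K$ consist of these vertices and $B\cup S$. Then $|K|\le3k$, and $G-K$ is bipartite with perfect matching $M$. The next operation is known as folding alternatives~\cite{XN}.

\begin{rrule}\label{rr:fold}
If $|M|>|K|^3$, let $ab$ be the edge given by Lemma~\ref{lem:indep}. Join every vertex of $N(a)\setminus\{b\}$ to every vertex of $N(b)\setminus\{a\}$, so that common neighbors receive loops. Delete $a$ and $b$, and add one to the offset.
\end{rrule}

\begin{lemma}
Reduction Rule~\ref{rr:fold} lowers $\OPT(Q)$ by exactly one, and leaves $G-K$ bipartite with perfect matching $M\setminus\{ab\}$.
\end{lemma}
\begin{proof}
A set $X\subseteq V(Q)\setminus\{a,b\}$ covers all the joining edges if and only if it contains $N(a)\setminus\{b\}$ or $N(b)\setminus\{a\}$. So $X$ covers the new glued graph if and only if $X\cup\{b\}$ or $X\cup\{a\}$ covers $Q$. By Lemma~\ref{lem:indep}, some minimum vertex cover of $Q$ has this form. Finally, every new edge with both endpoints outside $K$ joins $L_1$ to $L_2$.
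\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
Exhaust Reduction Rule~\ref{rr:crown}, choose $M$ and $K$, and exhaust Reduction Rule~\ref{rr:fold}. Loops occur only in $K$. Replace each by an edge to a new vertex of degree one. This preserves $\OPT(Q)$, since in a vertex cover the new vertex can be exchanged for its neighbor. The result is a simple graph with at most $2|K|+2|K|^3=\Oh(k^3)$ vertices, and the offset is the number of applications of Reduction Rule~\ref{rr:fold}.
\end{proof}

Together, Theorems~\ref{thm:smwc} to~\ref{thm:vc} prove Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:conclusion}

All four kernelizations rest on the same fact. An inner vertex or matching edge that is contained in every optimum solution of some glued instance lies in the support of a sparse vector, in a space of small dimension that depends only on the local graph. Hall's theorem supplies the vector, and Gaussian elimination finds a coordinate that no such vector uses.

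Randomness enters only through the generic matrices. In view of~\cite{KK}, it is natural to ask whether a deterministic version of Lemma~\ref{lem:exchange} has a comparably short proof.

\end{document}
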